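\documentclass[onecolumn,secnumarabic,amssymb,nobibnotes,aps,pra]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\Dw}{\Delta_{\diamond}}

\begin{document}
\title{Entropic metrics between quantum processes: unrestricted chaining and optimal simultaneous purification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purification-based entropic metric of Os\'an and Lamberti obeys the chaining inequality when the first process is doubly stochastic, and it requires new purifications for every pair of processes compared. In this work we remove both restrictions and determine the cost of doing so. We first find the optimal chaining constant of that metric for an arbitrary first process. We then prove that any $n$ processes can be purified once, in a common environment, so that the entropic distances between the purified processes match all the worst-case distances within a factor $O(\log n)$, whatever the dimension. The resulting metric is stable and chains without any assumption. A family of dephasing channels shows that the order $\log n$ is optimal.
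\end{abstract}

\maketitle

\section{Introduction}

A quantum information task is normally assembled from simple steps, each of them affected by noise. To assess the whole from its parts, one needs a distance between quantum processes which ignores idle systems and under which errors at most add up. These two requirements, {\em stability} and {\em chaining}, are among the criteria proposed by Gilchrist, Langford and Nielsen \cite{GLN}.

Purification is a natural source of such distances. Lamberti, Portesi and Sparacino \cite{LPS} introduced a metric $D_E$ between states, whose square is the least entropy of an equal mixture of their purifications. Os\'an and Lamberti \cite{OL} applied it to Jamio{\l}kowski states and obtained a stable metric $\Delta_E$ between processes. They proved chaining when the first ideal process is doubly stochastic, and they suggested evaluating the metric directly on purifications prepared in the laboratory.

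Two obstacles remain. First, double stochasticity excludes relaxation, cooling and reset. A similar restriction appears for other average-case distances \cite{GLN,MPO}. It is known that maximizing over inputs avoids it \cite{GLN}, and Bussandri, Lamberti and \.Zyczkowski \cite{BLZ} carried this out for the quantum Jensen-Shannon divergence.

Second, the optimal purifications depend on the pair being compared. Os\'an \cite{Osan26} recently described this dependence for qubit states, and already for three states the optimal overlaps need not be compatible \cite{FMRZ}. For two processes, the best Stinespring isometries reproduce the worst-case Bures distance exactly, as shown by Kretschmann, Schlingemann and Werner \cite{KSW} (see also Ref.~\cite{BDR}). Singh \cite{Singh} proved the sharp continuity bound for two isometries in a prescribed environment. All these alignment results for processes concern one pair. A purified device, however, is built once and then compared with many others. For $n$ processes, aligning pairs along a minimum spanning tree loses a factor of up to $n-1$, and we know of no better dimension-free bound in the literature.

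In this work we address both obstacles. Theorem 1 extends the chaining inequality of Ref.~\cite{OL} to all processes, with the best constant for each first process. Theorem 2, our main result, concerns an entropic metric $\hD$ evaluated on {\em fixed} purifications, which is stable and chains with constant one. Let $\Dw$ be the worst-case version of $D_E$; it is the smallest extension of $D_E$ that satisfies stability and chaining. We show that any $n\geq2$ processes $\cE_x$ have purifications $V_x$ such that
\begin{equation}
\Dw(\cE_x,\cE_y)\leq\hD(V_x,V_y)\leq C_n\,\Dw(\cE_x,\cE_y)\qquad\text{for all }x,y,
\end{equation}
and that the best dimension-free constant satisfies
\begin{equation}
\tfrac13\log_2n-1\;\leq\;C_n\;\leq\;2000\log_2n .
\end{equation}
The same bounds hold for operator-norm distances between Stinespring isometries. This extends the two-process theorem of Ref.~\cite{KSW} to every finite family, with a loss of optimal order.

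The proof borrows tools from metric geometry: random partitions \cite{CKR,MN}, their use to build Lipschitz weights \cite{LN}, the telescoping of volume growth over scales \cite{FRT}, and the idea of switching off scales of slow growth \cite{ABN}. Graphs of large girth are a classical obstruction to approximation by trees \cite{AKPW}. Our contribution is a way of superposing purifications that makes these tools applicable, together with an encoding of the obstruction in quantum channels.

The paper is organized as follows. Sections \ref{criteria}--\ref{DE} collect the criteria, the descriptions of processes and the facts about $D_E$ that we need. Section \ref{chain} treats chaining for $\Delta_E$. Section \ref{purified} presents $\hD$ and its properties. In Sec.~\ref{main} we prove the main theorem, and in Sec.~\ref{conc} we discuss it. The appendix proves two known auxiliary results.

\section{\label{criteria}Criteria for a distance between processes}

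A process is a completely positive trace-preserving map between finite-dimensional systems. As in Refs.~\cite{GLN,OL}, we ask the following of a distance $\Delta$.
\begin{enumerate}
\item {\em Metric}: it separates processes, is symmetric and obeys the triangle inequality.
\item {\em Physical interpretation}: its value has an operational meaning.
\item {\em Stability}: $\Delta(\cI\otimes\cE,\cI\otimes\cF)=\Delta(\cE,\cF)$, where $\cI$ is the identity process on any ancilla.
\item {\em Chaining}: $\Delta(\cE_2\circ\cE_1,\cF_2\circ\cF_1)\leq\Delta(\cE_1,\cF_1)+\Delta(\cE_2,\cF_2)$.
\end{enumerate}
Throughout, $\|\cdot\|$ is the operator norm or, for vectors, the Euclidean norm.

\section{Describing quantum processes}

\subsection{Purifications}

Let $\cE$ take a system $A$ of dimension $d_A$ to a system $B$ of dimension $d_B$. A {\em purification}, or Stinespring isometry, of $\cE$ is an isometry $V:\cH_A\to\cH_B\otimes\cH_{\rm env}$ with $\cE(\rho)=\tr_{\rm env}V\rho V^\dag$. For an operator $S$ on the environment we write $SV$ for $(I\otimes S)V$.

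Every purification is supported on a subspace of the environment of dimension at most $d_Ad_B$. Given one purification $V$, every other one has the form $SV$, with $S$ an isometry defined on that subspace \cite{Watrous}. If $V_1$ and $V_2$ purify consecutive processes, then $V_2V_1$ purifies their composition. Here $V_2$ acts trivially on the first environment.

\subsection{Jamio{\l}kowski states}

Put $\ket{\Psi}=d_A^{-1/2}\sum_j\ket{j}\otimes\ket{j}$. The state $\rho_\cE=(\cI\otimes\cE)(\ketbra{\Psi}{\Psi})$ determines $\cE$, and $(I\otimes V)\ket{\Psi}$ is a purification of it.

\section{\label{DE}The entropic metric $D_E$}

Let $H_N$ be the von Neumann entropy, $h$ the binary entropy (both in bits) and $F$ the Uhlmann-Jozsa fidelity. Write $D_B=(2-2\sqrt F)^{1/2}$ for the Bures metric. By Uhlmann's theorem, $D_B$ is the least distance between purifying vectors \cite{Watrous}. The entropic metric \cite{LPS,OL} is
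\begin{equation}
D_E(\rho,\sigma)=\min_{\psi,\varphi}\sqrt{H_N\!\left(\frac{\ketbra{\psi}{\psi}+\ketbra{\varphi}{\varphi}}{2}\right)}=\gamma\big(D_B(\rho,\sigma)\big),
\end{equation}
where $\psi$ and $\varphi$ purify $\rho$ and $\sigma$, and
\begin{equation}
\gamma(s)=\sqrt{h(s^2/4)}\quad(0\leq s\leq\sqrt2),\qquad\gamma(s)=1\quad(s\geq\sqrt2).
\end{equation}
The function $\gamma$ is nondecreasing and vanishes only at $0$. Since $h$ is concave and $h(0)=0$, the ratio $\gamma(s)/s$ is nonincreasing. Hence
\begin{equation}
\label{sub}
\gamma(s+s')\leq\gamma(s)+\gamma(s'),\qquad\gamma(\lambda s)\leq\lambda\gamma(s)\quad(\lambda\geq1).
\end{equation}
Moreover, $h(u)\sim u\log_2(1/u)$ as $u\to0$, so
\begin{equation}
\label{small}
\gamma(s')/\gamma(s)\to\lambda\qquad\text{when }s\to0\text{ and }s'/s\to\lambda>0.
\end{equation}

The process metric of Ref.~\cite{OL} is $\Delta_E(\cE,\cF)=D_E(\rho_\cE,\rho_\cF)$. Its worst-case counterpart is
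\begin{equation}
\Dw(\cE,\cF)=\gamma\big(\beta(\cE,\cF)\big),\qquad
\beta(\cE,\cF)=\max_\psi D_B\big((\cI\otimes\cE)(\psi),(\cI\otimes\cF)(\psi)\big),
\end{equation}
where $\psi$ runs over pure states of $A$ and an ancilla. Both $\beta$ and $\Dw$ are metrics that satisfy stability and chaining, by the argument of Ref.~\cite{GLN}. Uhlmann's theorem gives, for any purifications $V$ and $W$ of $\cE$ and $\cF$,
\begin{equation}
\label{easy}
\beta(\cE,\cF)\leq\|V-W\|.
\end{equation}

{\em Remark:} Suppose that $\Delta$ satisfies stability and chaining, and equals $D_E$ on state preparations. Composing $\cI\otimes\cE$ and $\cI\otimes\cF$ with the preparation of $\psi$ shows that $\Delta\geq\Dw$. This familiar minimality property (cf.\ Ref.~\cite{Gour}) makes $\Dw$ the right benchmark.

\section{\label{chain}Chaining of $\Delta_E$ for arbitrary processes}

For a process $\cF_1$ from $A$ to $B$, let
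\begin{equation}
\kappa(\cF_1)=d_B\,\|\cF_1(I/d_A)\|\in[1,d_B].
\end{equation}
For $d_A=d_B$, one has $\kappa(\cF_1)=1$ exactly when $\cF_1$ is doubly stochastic.

\medskip
\noindent{\bf Theorem 1} ({\em Optimal chaining constant}). For all processes $\cE_1,\cF_1$ from $A$ to $B$ and $\cE_2,\cF_2$ from $B$ to $C$,
\begin{equation}
\label{th1}
\Delta_E(\cE_2\circ\cE_1,\cF_2\circ\cF_1)\leq\Delta_E(\cE_1,\cF_1)+\sqrt{\kappa(\cF_1)}\,\Delta_E(\cE_2,\cF_2).
\end{equation}
If $d_C\geq2$, then for every $\cF_1$ the coefficient $\sqrt{\kappa(\cF_1)}$ is the smallest possible.

\medskip
{\em Proof:} Write $\kappa=\kappa(\cF_1)$. As in Refs.~\cite{GLN,OL}, we insert $\cE_2\circ\cF_1$ and use the triangle inequality. Monotonicity of the fidelity gives $\Delta_E(\cE_2\circ\cE_1,\cE_2\circ\cF_1)\leq\Delta_E(\cE_1,\cF_1)$.

For the other term, Uhlmann's theorem provides purifications $V,W$ of $\cE_2,\cF_2$ such that $Z=(V-W)^\dag(V-W)$ satisfies $\tr Z/d_B=D_B^2(\rho_{\cE_2},\rho_{\cF_2})$. If $T$ purifies $\cF_1$, then
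\begin{equation}
D_B^2(\rho_{\cE_2\circ\cF_1},\rho_{\cF_2\circ\cF_1})\leq\big\|\big(I\otimes(V-W)T\big)\ket{\Psi}\big\|^2=\tr[\cF_1(I/d_A)Z]\leq\kappa\,D_B^2(\rho_{\cE_2},\rho_{\cF_2}).
\end{equation}
Now Eq.~(\ref{sub}) gives Eq.~(\ref{th1}).

For optimality, let $P$ project onto a top eigenvector of $\cF_1(I)$. Take $\cE_1=\cF_1$ and
\begin{equation}
\cF_2(\rho)=(\tr\rho)\ketbra{0}{0},\qquad\cE_2(\rho)=\cF_2(\rho)+\epsilon\,(\tr P\rho)\big(\ketbra{1}{1}-\ketbra{0}{0}\big).
\end{equation}
Let $Q$ be the transpose of $\cF_1^\dag(P)$, where $\cF_1^\dag$ is the adjoint map. The root fidelity of $\rho_{\cE_2\circ\cF_1}$ and $\rho_{\cF_2\circ\cF_1}$ is $d_A^{-1}\tr\sqrt{I-\epsilon Q}$, and $\tr Q/d_A=\kappa/d_B$. Their squared Bures distance is therefore $\epsilon\kappa/d_B+O(\epsilon^2)$. Likewise, $D_B^2(\rho_{\cE_2},\rho_{\cF_2})=\epsilon/d_B+O(\epsilon^2)$. By Eq.~(\ref{small}), the ratio of the two entropic distances tends to $\sqrt\kappa$ as $\epsilon\to0$. \hfill$\square$

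{\em Comment:} The hypothesis of Ref.~\cite{OL} is thus necessary as well as sufficient. After a reset of $q$ qubits, the error of the next step can be amplified by a factor arbitrarily close to $2^{q/2}$. Chaining with constant one for all processes requires a different metric.

\section{\label{purified}Metric between purified processes}

For isometries $V$ and $W$ with the same input, output and environment, define
\begin{equation}
\hD(V,W)=\max_{\|\psi\|=1}\sqrt{H_N\!\left(\frac{V\ketbra{\psi}{\psi}V^\dag+W\ketbra{\psi}{\psi}W^\dag}{2}\right)},\qquad
\hb(V,W)=\min_{\theta\in\mathbb R}\|V-e^{i\theta}W\|.
\end{equation}
No optimization over purifications is involved.

\subsection{\label{props}Properties of $\hD$}

\begin{enumerate}
\item {\em Closed form}: $\hD=\gamma(\hb)$.

{\em Proof:} The numerical range $\mathsf N$ of $V^\dag W$ is compact and convex. Its distance from the origin is therefore $f=\max(0,\mu)$, where $\mu=\max_\theta\min_{z\in\mathsf N}{\rm Re}(e^{i\theta}z)$. By definition $\hD=\gamma(\sqrt{2-2f})$, while $\hb^2=2-2\mu$. If $\mu<0$, both $\hD$ and $\gamma(\hb)$ equal $1$.

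\item {\em Metric}: $\hD$ is a metric, with values in $[0,1]$, on isometries modulo a global phase.

{\em Proof:} $\hb$ is such a metric apart from the range of values, and Eq.~(\ref{sub}) applies.

\item {\em Stability}: $\hD(I\otimes V,I\otimes W)=\hD(V,W)$.

{\em Proof:} Tensoring with $I$ preserves the operator norm.

\item {\em Unrestricted chaining}: $\hD(V_2V_1,W_2W_1)\leq\hD(V_1,W_1)+\hD(V_2,W_2)$.

{\em Proof:} Absorb the optimal phases into $W_1$ and $W_2$. Then take norms in $V_2V_1-W_2W_1=V_2(V_1-W_1)+(V_2-W_2)W_1$ and use Eq.~(\ref{sub}).

\item {\em Domination}: if $V$ and $W$ purify $\cE$ and $\cF$, then $\Dw(\cE,\cF)\leq\hD(V,W)$.

{\em Proof:} Apply Eq.~(\ref{easy}) to $V$ and $e^{i\theta}W$.
\end{enumerate}

\subsection{Physical interpretation of $\hD$}

Suppose that a fair bit selects one of two purified devices. Then $\hD^2$ is the largest Holevo quantity about that bit at the joint output of system and environment, for one use on a pure input. By stability, an ancilla does not increase it. For each input, the relevant overlap can be measured by a swap test on the purified outputs.

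A poor choice of purifications makes $\hD$ uninformative, because orthogonal environments give $\hD=1$ even for nearly equal processes. The question is whether one choice can be good for all pairs.

\section{\label{main}Simultaneous purification of $n$ processes}

\noindent{\bf Theorem 2} ({\em Optimal simultaneous purification}).

(a) Let $\{\cE_x\}_{x\in X}$ be $n\geq2$ distinct processes from $A$ to $B$. They have purifications $V_x$, in a common environment of dimension at most $nd_Ad_B$, such that for all $x,y$
\begin{align}
\beta(\cE_x,\cE_y)&\leq\|V_x-V_y\|\leq2000\,(\log_2n)\,\beta(\cE_x,\cE_y),\label{th2a}\\
\Dw(\cE_x,\cE_y)&\leq\hD(V_x,V_y)\leq2000\,(\log_2n)\,\Dw(\cE_x,\cE_y).\label{th2b}
\end{align}

(b) For every $n\geq64$ there are $n$ doubly stochastic dephasing channels, on a system of dimension at most $3n+2$, with the following property. For any purifications $W_x$ in any common environment, some pair satisfies
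\begin{equation}
\hD(W_x,W_y)>\big(\tfrac13\log_2n-1\big)\,\Dw(\cE_x,\cE_y).
\end{equation}

\medskip
Equation (\ref{th2b}) follows from Eq.~(\ref{th2a}), Eq.~(\ref{sub}) and Sec.~\ref{props}. By the same implication, part (b) shows that the order $\log n$ is also optimal in Eq.~(\ref{th2a}).

We regard $X$ as a metric space with $\beta(x,y)=\beta(\cE_x,\cE_y)$, and write $\ball(x,r)$ for its closed balls. To prove (a), we align a purification of $\cE_x$ along a chain of processes that approaches $x$ scale by scale, and we superpose many such chains. Section \ref{weights} constructs the amplitudes, Sec.~\ref{superp} describes the superposition, and Sec.~\ref{upper} combines the two. Part (b) is proved in Sec.~\ref{lower}.

\subsection{\label{weights}Amplitudes at one scale}

Let $\Lambda_r(x)=\log_2\big(|\ball(x,r)|/|\ball(x,r/8)|\big)$.

\medskip
\noindent{\bf Lemma 1.} For every $r>0$ there are a finite set $\Omega$, a map $c:\Omega\to X$ and unit vectors $\phi^x\in\mathbb R^\Omega$, $x\in X$, such that
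\begin{enumerate}
\item[(i)] $\phi^x(\omega)\neq0$ implies $\beta(x,c(\omega))\leq r$;
\item[(ii)] $\|\phi^x-\phi^y\|\leq66\,\Lambda_r(x)\,\beta(x,y)/r$ whenever $\beta(x,y)\leq r/8$.
\end{enumerate}

{\em Proof:} Let $Y=\{x:\Lambda_r(x)<1\}$. No two points $x,x'\in Y$ satisfy $r/4<\beta(x,x')\leq7r/8$. Indeed, $\ball(x,r/8)$ and $\ball(x',r/8)$ would then be disjoint subsets of $\ball(x,r)\cap\ball(x',r)$, and the center of the smaller one would have $\Lambda_r\geq1$. So $Y$ splits into classes $K$ of diameter at most $r/4$, at mutual distances greater than $7r/8$.

Take the random partition $\Pi$ of $X$ given by Lemma 4 in the appendix, with law $p$. Its cells have diameter at most $r$. The set $\Omega$ consists of the classes $K$ and of the pairs $(\Pi,Z)$ with $p(\Pi)>0$ and $Z$ a cell of $\Pi$. Let $c$ pick any point of $K$ or of $Z$, respectively. Define $a^x\in\mathbb R^\Omega$ by
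\begin{align}
a^x(K)&=\big(r/4-\beta(x,K)\big)_+,\\
a^x(\Pi,Z)&=\sqrt{p(\Pi)}\,\min\big\{r,\ \beta(x,X\setminus Z),\ \big(\beta(x,Y)-r/8\big)_+\big\},
\end{align}
where the distance to the empty set is $+\infty$. We will take $\phi^x=a^x/\|a^x\|$. If $a^x(K)\neq0$, then $\beta(x,c(K))\leq r/2$. If $a^x(\Pi,Z)\neq0$, then $x\in Z$. This gives (i).

We next bound the norm from below. If $x\in Y$, then $\|a^x\|=r/4$. If $x\notin Y$, put $t=r/(16\Lambda_r(x))\leq r/16$ and distinguish two cases.
\begin{itemize}
\item If $\beta(x,Y)\leq3r/16$, some coordinate $a^x(K)$ is at least $r/16\geq t$.
\item Otherwise $\beta(x,Y)-r/8\geq t$. By Lemma 4, the ball $\ball(x,t)$ lies in a single cell with probability at least $2^{-1/2}$. Hence $\|a^x\|^2\geq2^{-1/2}t^2$.
\end{itemize}
Thus $a^x$ never vanishes, and
\begin{equation}
\label{norm}
\|a^x\|\geq\frac{2^{-1/4}\,r}{16\,\Lambda_r(x)}\qquad(x\notin Y).
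\end{equation}

Finally, let $\delta=\beta(x,y)\leq r/8$. If $x\in Y$, then $a^x$ and $a^y$ are both positive multiples of the basis vector labelled by the class of $x$, so $\phi^x=\phi^y$. Suppose that $x\notin Y$. At most one class has a nonzero coordinate in $a^x$ or $a^y$, since $r/4+r/8+r/4<7r/8$. For each $\Pi$, at most two cells do. Apart from the factors $\sqrt{p(\Pi)}$, all coordinates are $1$-Lipschitz in $x$. Therefore $\|a^x-a^y\|\leq\sqrt3\,\delta$. Now (ii) follows from $\|\phi^x-\phi^y\|\leq2\|a^x-a^y\|/\|a^x\|$, Eq.~(\ref{norm}) and $32\sqrt3\,2^{1/4}<66$. \hfill$\square$

{\em Comment:} It matters that (ii) contains $\Lambda_r(x)$ rather than $1+\Lambda_r(x)$. The number of scales is not bounded by $\log n$, whereas the sum of $\Lambda_r(x)$ over scales in ratio $8$ is.

\subsection{\label{superp}Superposing purifications}

Let $\Omega_1,\dots,\Omega_L$ be finite sets. To each we attach a register $\mathbb C^{\Omega_j}\oplus\mathbb C\ket{0}$, which is added to the environment. For a unit vector $\phi_j\in\mathbb R^{\Omega_j}$, the reflection
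\begin{equation}
R(\phi_j)=I-(\ket{\phi_j}-\ket{0})(\bra{\phi_j}-\bra{0})
\end{equation}
sends $\ket{\phi_j}$ to $\ket{0}$. Consider a list $\phi=(\phi_1,\dots,\phi_L)$ and an operator-valued function $G$ of $\omega=(\omega_1,\dots,\omega_L)$. We define
\begin{equation}
\label{bracket}
[G]_\phi=\sum_\omega G(\omega)\otimes\bigotimes_{j=1}^L\phi_j(\omega_j)\,R(\phi_j)\ket{\omega_j}.
\end{equation}
The support of $\phi$ is the set of $\omega$ with $\prod_j\phi_j(\omega_j)\neq0$. Let $\|G\|_\phi$ be the maximum of $\|G(\omega)\|$ on it.

\medskip
\noindent{\bf Lemma 2.} The map $G\mapsto[G]_\phi$ is linear and has the following properties.
\begin{enumerate}
\item[(i)] If $G(\omega)$ purifies $\cE$ for every $\omega$ in the support of $\phi$, then $[G]_\phi$ purifies $\cE$.
\item[(ii)] $\|[G]_\phi\|\leq\|G\|_\phi$.
\item[(iii)] If $G$ does not depend on $\omega_j$, then $[G]_\phi$ does not depend on $\phi_j$.
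\item[(iv)] If $\phi$ and $\phi'$ differ only in entry $j$, then
\begin{equation}
\big\|[G]_\phi-[G]_{\phi'}\big\|\leq(1+\sqrt2)\,\|\phi_j-\phi'_j\|\,\max\{\|G\|_\phi,\|G\|_{\phi'}\}.
\end{equation}
\end{enumerate}

{\em Proof:} The vectors $\bigotimes_jR(\phi_j)\ket{\omega_j}$ are orthonormal and the squared amplitudes sum to one. This gives (i) and (ii). Under the hypothesis of (iii), the sum over $\omega_j$ leaves register $j$ in the state $R(\phi_j)\ket{\phi_j}=\ket0$.

For (iv), write
\begin{equation}
\phi_j(\omega_j)R(\phi_j)-\phi'_j(\omega_j)R(\phi'_j)=(\phi_j-\phi'_j)(\omega_j)\,R(\phi_j)+\phi'_j(\omega_j)\,[R(\phi_j)-R(\phi'_j)].
\end{equation}
By orthonormality, the two terms contribute at most $\|\phi_j-\phi'_j\|$ and $\|R(\phi_j)-R(\phi'_j)\|$, respectively, times the stated maximum. For real vectors $a,b$ of equal norm, $aa^T-bb^T$ has norm $\frac12\|a+b\|\,\|a-b\|$. With $\|a\|=\|b\|=\sqrt2$, this gives $\|R(\phi_j)-R(\phi'_j)\|\leq\sqrt2\,\|\phi_j-\phi'_j\|$. \hfill$\square$

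{\em Comment:} Without the reflections, a change of amplitudes would cost the size of $G$. With them, by (iii) and (iv), it costs only the variation of $G$ in the corresponding label.

\subsection{\label{upper}Proof of the upper bound}

By Lemma 3 in the appendix, there are purifications $T_x$ of $\cE_x$ in one environment, and unitaries $U_{xy}$ on it, with
\begin{equation}
\label{align}
\|T_x-U_{xy}T_y\|=\beta(x,y).
\end{equation}
Put $r_0=8\,{\rm diam}\,X$ and $r_j=8^{-j}r_0$. Choose $L$ so that $r_L$ is smaller than every nonzero distance in $X$. For $1\leq j\leq L$, apply Lemma 1 at scale $r_j$. This gives a set $\Omega_j$, points $c_j=c_j(\omega_j)$ and vectors $\phi_j^x$. Fix any $c_0\in X$ and set
\begin{equation}
G_0=T_{c_0},\qquad G_j(\omega)=U_{c_0c_1}U_{c_1c_2}\cdots U_{c_{j-1}c_j}T_{c_j}.
\end{equation}
The function $G_j$ depends only on $\omega_1,\dots,\omega_j$. By Eq.~(\ref{align}) and unitarity,
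\begin{equation}
\label{path}
\|G_m(\omega)-G_j(\omega)\|\leq\sum_{i=j+1}^m\beta(c_{i-1},c_i)\qquad(j\leq m).
\end{equation}
Our purifications are
\begin{equation}
V_x=[G_L]_{\phi^x},\qquad\phi^x=(\phi_1^x,\dots,\phi_L^x).
\end{equation}
On the support of $\phi^x$ we have $\beta(x,c_j)\leq r_j$ for $0\leq j\leq L$. In particular $c_L=x$, so $V_x$ purifies $\cE_x$ by Lemma 2(i).

Fix $x\neq y$ and put $\delta=\beta(x,y)$. Let $m$ be the largest index with $r_m\geq8\delta$. Then $0\leq m<L$ and $r_m<64\delta$.

{\em Fine scales.} Lemma 2(ii) and Eq.~(\ref{path}) give
\begin{equation}
\label{fine}
\big\|V_x-[G_m]_{\phi^x}\big\|\leq\sum_{i>m}(r_{i-1}+r_i)\leq\tfrac97\,r_m<83\,\delta,
\end{equation}
and the same holds for $y$.

{\em Coarse scales.} We change the amplitudes one scale at a time, using
\begin{equation}
\phi^{(j)}=(\phi_1^y,\dots,\phi_j^y,\phi_{j+1}^x,\dots,\phi_L^x).
\end{equation}
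Here $\phi^{(0)}=\phi^x$, and $[G_m]_{\phi^{(m)}}=[G_m]_{\phi^y}$ by Lemma 2(iii). Let $1\leq j\leq m$. Again by Lemma 2(iii), the difference $[G_m]_{\phi^{(j-1)}}-[G_m]_{\phi^{(j)}}$ is unchanged when $G_m$ is replaced by $G_m-G_{j-1}$.

On the support of $\phi^{(j-1)}$ or $\phi^{(j)}$, the point $c_i$ lies within $r_i$ of $y$ for $i<j$, within $r_i$ of $x$ for $i>j$, and within $r_j$ of one of them for $i=j$. The chain thus switches from $y$ to $x$ at most once. Since $\delta\leq r_j/8$, Eq.~(\ref{path}) yields
\begin{equation}
\|G_m(\omega)-G_{j-1}(\omega)\|\leq\delta+\sum_{i\geq j}(r_{i-1}+r_i)\leq\big(\tfrac18+\tfrac{72}{7}\big)r_j<10.5\,r_j .
\end{equation}
Lemmas 2(iv) and 1(ii) now give
\begin{equation}
\label{coarse}
\big\|[G_m]_{\phi^{(j-1)}}-[G_m]_{\phi^{(j)}}\big\|\leq(1+\sqrt2)\cdot66\,\Lambda_{r_j}(x)\frac{\delta}{r_j}\cdot10.5\,r_j\leq1700\,\Lambda_{r_j}(x)\,\delta .
\end{equation}

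{\em Summation.} Since $\Lambda_{r_j}(x)=\log_2|\ball(x,r_j)|-\log_2|\ball(x,r_{j+1})|$, we have $\sum_j\Lambda_{r_j}(x)\leq\log_2n$. Equations (\ref{fine}) and (\ref{coarse}) then imply
\begin{equation}
\|V_x-V_y\|\leq(166+1700\log_2n)\,\delta\leq2000\,(\log_2n)\,\delta .
\end{equation}
The left inequality in Eq.~(\ref{th2a}) is Eq.~(\ref{easy}). Restricting the environment to the span of the $n$ supports reduces its dimension to at most $nd_Ad_B$. This proves part (a). \hfill$\square$

\subsection{\label{lower}Proof of the lower bound}

{\em The graph.} Put $k=\lfloor\log_2n\rfloor-2$. By the Erd\H{o}s--Sachs theorem \cite{ES}, for each $g\geq3$ there is a $3$-regular graph with no cycle shorter than $g$ and at most $2^{g+1}$ vertices. Take $g=k+1$ and let $\Gamma$ be a connected component. It has $N\leq n$ vertices, and its edge set $\mathsf A$ has $3N/2$ elements.

Orient each edge $a$ from $a^-$ to $a^+$, and put $\partial_{xa}=\delta_{x,a^+}-\delta_{x,a^-}$. The circulations form the space
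\begin{equation}
\cK=\Big\{f\in\mathbb R^{\mathsf A}:\ \sum_a\partial_{xa}f(a)=0\text{ for every vertex }x\Big\}.
\end{equation}
Let $u_a$ be the orthogonal projection onto $\cK$ of the basis vector $\mathbf 1_a$. The vectors $u_a$ span $\cK$, and $\|u_a\|<1$ because $\mathbf 1_a\notin\cK$. They satisfy
\begin{equation}
\label{kirch}
\braket{f}{u_a}=f(a)\quad(f\in\cK),\qquad\sum_a\partial_{xa}u_a=0 .
\end{equation}
The second identity holds because that sum lies in $\cK$ and is orthogonal to $\cK$.

Fix a spanning tree with root $o$. Let $f_x\in\mathbb R^{\mathsf A}$ be the signed indicator of the tree path from $o$ to $x$. For an edge $b$, put
\begin{equation}
g_b=\mathbf 1_b-f_{b^+}+f_{b^-}\in\cK .
\end{equation}
If $b$ is a tree edge, then $g_b=0$. Otherwise $g_b$ is the signed indicator of a cycle, with $g_b(b)=1$. In both cases $\|g_b\|\leq\sqrt N$.

Let $\pi_a(x)$ be the minimum of $k$ and the distance from $a^-$ to $x$ in $\Gamma$ with the edge $a$ deleted. The girth condition gives $\pi_a(a^+)-\pi_a(a^-)=k$, while $\pi_a$ changes by at most $1$ along any other edge. Hence the numbers $z_a(x)=\pi_a(x)-kf_x(a)$ satisfy
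\begin{equation}
\label{zstep}
z_a(b^+)-z_a(b^-)=k\,g_b(a)+w_b(a),\qquad|w_b(a)|\leq1,\quad w_b(b)=0 .
\end{equation}
There are $N/2+1$ edges outside the tree, so
\begin{equation}
\label{zsum}
\sum_{b\in\mathsf A}\big[z_b(b^+)-z_b(b^-)\big]=k\,(N/2+1).
\end{equation}

{\em The channels.} Adjoin to $\cK$ two orthonormal vectors $e_0,e_1$ orthogonal to it, and complexify. Put $\eta=1/(k\sqrt N)$. For a vertex $x$ and a small $t>0$, define
\begin{equation}
u_a^x=u_a+t\,z_a(x)\,e_0\quad(a\in\mathsf A),\qquad u_*^x=\eta\,e_0 .
\end{equation}
For $a\in\mathsf A\cup\{*\}$, define the unit vectors
\begin{equation}
v^x_{a\pm}=\pm u_a^x+\sqrt{1-\|u_a^x\|^2}\;e_1 .
\end{equation}
Let $\cE_x$ be the process purified by $T_x\ket{a\pm}=\ket{a\pm}\otimes v^x_{a\pm}$. It is a dephasing channel on a system of dimension $3N+2$, and it fixes the identity. We complete the family to $n$ members with arbitrary dephasing channels.

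Two facts will be used. First, the distance between two isometries of the form $\ket i\mapsto\ket i\otimes v_i$ is the largest distance between corresponding vectors $v_i$. Second, for each $x$ the vectors $v^x_{a\pm}$ span the whole environment. Below, the constants in $O(\cdot)$ may depend on $\Gamma$ and $k$, but not on $t$.

{\em Adjacent channels are close.} Let $x=b^-$, $y=b^+$ and
\begin{equation}
U=\exp\big[tk\,(\ketbra{e_0}{g_b}-\ketbra{g_b}{e_0})\big].
\end{equation}
Equations (\ref{kirch}) and (\ref{zstep}) give
\begin{equation}
u_a^y-Uu_a^x=t\,w_b(a)\,e_0+O(t^2)\quad(a\in\mathsf A),\qquad u_*^y-Uu_*^x=t\eta k\,g_b+O(t^2).
\end{equation}
Both vectors have norm at most $t+O(t^2)$. The unitary $U$ fixes $e_1$. The coefficients of $e_1$ for $x$ and $y$ differ by $O(t^2)$, because $\|u_a^x\|^2=\|u_a\|^2+O(t^2)$ and $\|u_a\|<1$. Thus
\begin{equation}
\label{close}
\beta(\cE_x,\cE_y)\leq\|T_y-UT_x\|\leq t+O(t^2).
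\end{equation}

{\em Their purifications cannot all be close.} Put $C=k/3$, so that $C\geq\frac13\log_2n-1$. Suppose that, along some sequence $t\to0$, there are purifications with $\hD(W_x,W_y)\leq C\,\Dw(\cE_x,\cE_y)$ for all adjacent $x,y$. For any $C'>C$, Eqs.~(\ref{small}) and (\ref{close}) show that $\gamma(C't)>C\,\Dw(\cE_x,\cE_y)$ once $t$ is small. Therefore
\begin{equation}
\label{hyp}
\hb(W_x,W_y)\leq Ct+o(t)\qquad(x,y\text{ adjacent}).
\end{equation}
Since $\Gamma$ is connected, we may choose the global phases so that $\|W_x-W_o\|=O(t)$ for all $x$. Write $W_x=S_xT_x$, with $S_x$ an isometry. From $u_a^x=(v^x_{a+}-v^x_{a-})/2$ we get
\begin{equation}
\label{rigid}
\|S_xu_a^x-S_ou_a^o\|=O(t),\qquad\|S_xe_0-S_oe_0\|=O(t),
\end{equation}
where the second estimate is the case $a=*$.

For $a\in\mathsf A$, define $\ell_a(x)=\braket{S_oe_0}{S_xu_a^x}$. By Eq.~(\ref{rigid}) and $e_0\perp u_a$, we have $\ell_a(x)=O(t)$. Let $x,y$ be adjacent, and choose $\theta$ with $\|W_y-e^{i\theta}W_x\|=\hb(W_x,W_y)$. Then $|1-e^{i\theta}|\leq\|W_x-W_y\|+\hb(W_x,W_y)=O(t)$, and so
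\begin{equation}
\label{ell}
|\ell_a(y)-\ell_a(x)|\leq\|S_yu_a^y-e^{i\theta}S_xu_a^x\|+|1-e^{i\theta}|\,|\ell_a(x)|\leq Ct+o(t).
\end{equation}

We now sum over the edges and regroup the terms by vertices. By Eq.~(\ref{kirch}), the contribution of the vectors $u_b$ cancels exactly, whatever the isometries $S_x$ are:
\begin{align}
\sum_b\big[\ell_b(b^+)-\ell_b(b^-)\big]
&=\sum_x\Big\langle S_oe_0\Big|S_x\sum_b\partial_{xb}u_b^x\Big\rangle\nonumber\\
&=t\sum_x\braket{S_oe_0}{S_xe_0}\sum_b\partial_{xb}z_b(x)
=t\,k\,(N/2+1)+O(t^2).
\end{align}
The last step uses Eqs.~(\ref{rigid}) and (\ref{zsum}). On the other hand, Eq.~(\ref{ell}) bounds the modulus of the left side by $(3N/2)\,Ct+o(t)=tkN/2+o(t)$. This is a contradiction. Hence every sufficiently small $t$ gives a family as claimed in part (b). \hfill$\square$

\subsection{Consequences}

\begin{enumerate}
\item {\em Circuits from a finite library}: Purify $n$ gates, ideal and noisy ones alike, as in Theorem 2(a). Take two circuits with the same layout, with gates $\cE_{x_1},\dots,\cE_{x_q}$ and $\cE_{y_1},\dots,\cE_{y_q}$. Purify them gate by gate, with a fresh environment at each position. The resulting isometries satisfy
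\begin{equation}
\hD(V_{\vec x},V_{\vec y})\leq2000\,(\log_2n)\sum_{i=1}^q\Dw(\cE_{x_i},\cE_{y_i}).
\end{equation}

{\em Proof:} Combine stability and chaining of $\hD$ with Eq.~(\ref{th2b}).

{\em Comment:} A single choice serves all circuits. The prefactor depends neither on the depth nor on the dimension, and no gate has to be doubly stochastic. The bound also covers an observer who holds all the environments.

\item {\em States and processes behave differently}: For states, the canonical purifications $\sqrt\rho$ lose at most a factor $\sqrt2$, for any $n$. This is a known consequence of the Hilbert-Schmidt inequality $\|\,|A|-|B|\,\|_2\leq\sqrt2\,\|A-B\|_2$ of Araki and Yamagami \cite{AY}. Theorem 2(b) shows that no constant bound exists for processes, even for commuting, doubly stochastic ones.
\end{enumerate}

\section{\label{conc}Concluding remarks}

We have strengthened the purification-based comparison of processes of Ref.~\cite{OL} in two ways. For the metric $\Delta_E$ itself, chaining holds for all processes with the optimal coefficient $\sqrt\kappa$, which equals one only when the first process preserves the maximally mixed state. If the entropy is evaluated instead on fixed purifications and maximized over inputs, chaining holds with coefficient one. For $n$ processes, these purifications can be chosen so that all distances stay within a factor $O(\log n)$ of the smallest admissible values, and this order cannot be improved.

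Some limitations should be kept in mind. The constants $1/3$ and $2000$ are far apart, and we have not tried to optimize them. The purifications depend on the whole family, and a composite process carries the composite purification. We also do not claim that the isometries have efficient circuits. It would be interesting to know whether efficient gates admit efficient simultaneous purifications with the same loss.

\section*{Appendix: Pairwise alignment and random partitions}

Both results below are known. We prove them in the form used in the text.

\medskip
\noindent{\bf Lemma 3} ({\em Pairwise alignment} \cite{KSW}). Processes $\cE_x$ from $A$ to $B$ have purifications $T_x$ in a common environment such that, for each pair $x,y$, some unitary $U_{xy}$ on that environment satisfies Eq.~(\ref{align}).

{\em Proof:} Choose all $T_x$ with an environment $\cH_0$ of dimension $d_Ad_B$, and embed it as the first summand of $\cH_0\oplus\cH_0$. For a pure input with marginal $\rho$ on $A$, Uhlmann's theorem gives the root fidelity of the outputs as
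\begin{equation}
\max_{\|K\|\leq1}{\rm Re}\tr\big(\rho\,T_x^\dag KT_y\big),
\end{equation}
where $K$ acts on $\cH_0$. Its minimum over $\rho$ is $1-\beta(x,y)^2/2$. The function being optimized is bilinear on compact convex sets. By the minimax theorem, there is a single contraction $K$ for which the Hermitian part of $T_x^\dag KT_y$ is at least $(1-\beta(x,y)^2/2)I$. The unitary
\begin{equation}
U_{xy}=\begin{pmatrix}K&\sqrt{I-KK^\dag}\\ \sqrt{I-K^\dag K}&-K^\dag\end{pmatrix}
\end{equation}
satisfies $T_x^\dag U_{xy}T_y=T_x^\dag KT_y$. Hence $\|T_x-U_{xy}T_y\|\leq\beta(x,y)$, and Eq.~(\ref{easy}) gives equality. \hfill$\square$

\medskip
\noindent{\bf Lemma 4} ({\em Random partitions} \cite{CKR,MN}). Let $X$ be a finite metric space and $r>0$. There is a random partition of $X$ into cells of diameter at most $r$ such that, for all $x\in X$ and $0<t\leq r/8$,
\begin{equation}
\Pr\big[\ball(x,t)\text{ lies in one cell}\big]\geq2^{-8t\Lambda_r(x)/r}.
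\end{equation}

{\em Proof:} Choose $\tau$ uniformly in $[r/4,r/2]$ and, independently, a uniformly random ordering of $X$. Assign each point to the first element of $X$ within distance $\tau$ of it. Points with the same assignment form a cell, whose diameter is at most $2\tau\leq r$.

If the first element of $\ball(x,\tau+t)$ belongs to $\ball(x,\tau-t)$, then all of $\ball(x,t)$ is assigned to it. Put $\lambda(s)=\log_2|\ball(x,s)|$. Given $\tau$, this event has probability $2^{\lambda(\tau-t)-\lambda(\tau+t)}$. Since $\lambda$ is nondecreasing,
\begin{equation}
\mathbb E\big[\lambda(\tau+t)-\lambda(\tau-t)\big]=\frac4r\left(\int_{r/2-t}^{r/2+t}\lambda(s)\,ds-\int_{r/4-t}^{r/4+t}\lambda(s)\,ds\right)\leq\frac{8t}{r}\,\Lambda_r(x).
\end{equation}
Jensen's inequality completes the proof. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{GLN} A. Gilchrist, N. K. Langford, and M. A. Nielsen, Phys. Rev. A {\bf 71}, 062310 (2005).
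\bibitem{LPS} P. W. Lamberti, M. Portesi, and J. Sparacino, Int. J. Quantum Inf. {\bf 7}, 1009 (2009).
\bibitem{OL} T. M. Os\'an and P. W. Lamberti, {\em Purification-based metric to measure the distance between quantum states and processes}, arXiv:1303.1999.
\bibitem{MPO} F. B. Maciejewski, Z. Pucha{\l}a, and M. Oszmaniec, {\em Exploring quantum average-case distances: proofs, properties, and examples}, arXiv:2112.14284.
\bibitem{BLZ} D. G. Bussandri, P. W. Lamberti, and K. \.Zyczkowski, {\em Transmission distance in the space of quantum channels}, arXiv:2304.08403.
\bibitem{Osan26} T. M. Os\'an, {\em A geometric Fano--Procrustes framework for purification-based distances and quantum channels analysis}, arXiv:2605.18485.
\bibitem{FMRZ} M. Fannes, F. de Melo, W. Roga, and K. \.Zyczkowski, {\em Matrices of fidelities for ensembles of quantum states and the Holevo quantity}, arXiv:1104.2271.
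\bibitem{KSW} D. Kretschmann, D. Schlingemann, and R. F. Werner, J. Funct. Anal. {\bf 255}, 1889 (2008), arXiv:0710.2495.
\bibitem{BDR} V. P. Belavkin, G. M. D'Ariano, and M. Raginsky, J. Math. Phys. {\bf 46}, 062106 (2005).
\bibitem{Singh} S. Singh, {\em A short proof of the modified Kretschmann-Schlingemann-Werner conjecture}, arXiv:2606.16418.
\bibitem{CKR} G. Calinescu, H. Karloff, and Y. Rabani, SIAM J. Comput. {\bf 34}, 358 (2005).
\bibitem{MN} M. Mendel and A. Naor, J. Eur. Math. Soc. {\bf 9}, 253 (2007).
\bibitem{LN} J. R. Lee and A. Naor, Invent. Math. {\bf 160}, 59 (2005).
\bibitem{FRT} J. Fakcharoenphol, S. Rao, and K. Talwar, J. Comput. Syst. Sci. {\bf 69}, 485 (2004).
\bibitem{ABN} I. Abraham, Y. Bartal, and O. Neiman, Adv. Math. {\bf 228}, 3026 (2011).
\bibitem{AKPW} N. Alon, R. M. Karp, D. Peleg, and D. West, SIAM J. Comput. {\bf 24}, 78 (1995).
\bibitem{Watrous} J. Watrous, {\em The Theory of Quantum Information} (Cambridge University Press, Cambridge, 2018).
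\bibitem{Gour} G. Gour, PRX Quantum {\bf 2}, 010313 (2021).
\bibitem{ES} P. Erd\H{o}s and H. Sachs, Wiss. Z. Univ. Halle-Wittenberg, Math.-Nat. R. {\bf 12}, 251 (1963); see also G. Exoo and R. Jajcay, {\em Dynamic cage survey}, Electron. J. Combin., DS16.
\bibitem{AY} H. Araki and S. Yamagami, Commun. Math. Phys. {\bf 81}, 89 (1981).
\end{thebibliography}
\end{document}
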